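\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LL}{L\left(\tfrac12,\mathrm{Sym}^2f\otimes\rho\right)}
\newcommand{\sumast}{\sideset{}{^*}\sum}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Hybrid Subconvexity for $L\left(\frac12,\mathrm{Sym}^2f\otimes\rho\right)$ via Period Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
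\maketitle

\section*{Abstract}
Let $f$ be a holomorphic Hecke cusp form of weight $k$ and level one, and let $\rho$ be a holomorphic newform of fixed weight, squarefree level $P$ and any nebentypus. We show that
\[
\LL\ll (Pk)^\eps\left(P+P^{2/5}k^{6/5}+P^{1/5}k^{27/20}\right).
\]
This is subconvex for $P^{1/4+\eta}<k<P^{11/7-\eta}$. It widens Leung's range $P^{1/4+\eta}<k<P^{21/17-\eta}$ and improves his bound throughout that range. For prime level and trivial nebentypus we obtain subconvexity for all $P^{\eta}<k<P^{11/7-\eta}$.

\section{Introduction and Statement of Results}

Throughout, $f$ is a holomorphic Hecke cusp form of weight $k$ for $\mathrm{SL}_2(\Z)$, and $\rho$ is a holomorphic newform of fixed weight $\kappa$ and squarefree level $P$. The analytic conductor of $\LL$ has order $P^3k^4$, so the convexity bound is $(Pk)^\eps P^{3/4}k$. The subconvexity problem asks for
\begin{equation}\label{goal}
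\LL\ll (P^3k^4)^{\frac14-\delta}
\end{equation}
with some $\delta>0$. For fixed $\rho$, this is the kind of estimate that gives a polynomial rate in holomorphic quantum unique ergodicity.

The earlier results concern prime $P$. Khan \cite{Kh} treated a fixed self-dual $\mathrm{GL}(3)$ form, assuming a lower bound for an amplifier. For trivial nebentypus and $\kappa\ge4$, Holowinsky, Munshi and Qi \cite{HMQ} proved \eqref{goal} when $P^{13/64+\eta}<k<P^{3/8-\eta}$. Leung \cite{Le} allowed any nebentypus, and used a delta method to show
\begin{equation}\label{leung}
\LL\ll P^\eps\left(P^{\frac{31}{40}}k^{\frac9{10}}+P^{\frac{13}{24}}k^{\frac76}+P^{\frac23}k+P^{\frac{11}{24}}k^{\frac{89}{72}}\right)\qquad\left(P^{\frac14}<k<P^{\frac{21}{17}}\right).
\end{equation}
Kumar, Munshi and Singh \cite{KMS} studied the analogous problem with two varying levels. We improve the ranges and the exponents of both \cite{HMQ} and \cite{Le}.

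\subsection{The Period Method}
We express the $L$-value as the integral of a cusp form on $\mathrm{GL}(3)$ over an orbit of $\mathrm{GL}(2)$. We thicken the orbit to a tube across which the modulus of the form varies slowly, and count the self-intersections of the tube. This belongs to the circle of ideas of Iwaniec and Sarnak \cite{IS}, Marshall \cite{Ma}, Nelson \cite{N1,N2} and Yang \cite{Y1}. What is particular to our problem is the drop of the archimedean conductor, and we handle it with an explicit vector depending on a parameter $K$. For $K=1$ it is an analytic newvector in the sense of Jana and Nelson \cite{JN}. Localizing a vector in the Kirillov model by means of the infinitesimal character is an idea from \cite{N2}. Our vectors at the finite places are variants of those in \cite{BKL}.

For trivial nebentypus we also study the Fourier coefficients of the restricted form. This gives a Motohashi-type formula, in the manner of Kwan \cite{Kw} and Yang \cite{Y2}. We use it in the amplified first moment of \cite{Kh,HMQ}, and then again in combination with a mean value estimate for Kloosterman sums.

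\subsection{Hybrid Subconvexity}
Write $L(s,\mathrm{Sym}^2f\otimes\rho)=\sum_n a_nn^{-s}$. Call a smooth function $V$ \emph{admissible} if it is supported in $[\frac12,6]$, $V^{(j)}\ll_j1$, and $|\int V(y)\,dy/y|\gg1$. Put
\[
S(N)=\sum_{n\geq1}\frac{a_n}{\sqrt n}V\left(\frac nN\right).
\]

\begin{lemma}\label{setup}
For admissible $V$ we have $\LL\ll(Pk)^\eps\left(1+\sup_{N>0}|S(N)|\right)$.
\end{lemma}

Sections \ref{analysis} and \ref{final} prove our main estimate, which holds for any nebentypus.

\begin{thm}\label{main}
Let $1\le K\le (k-1)/2\pi$ and $1\le L\le k$. There is an admissible $V$ for which
\[
\sup_{N>0}|S(N)|\ll(Pk)^\eps\left(\frac{k^2}{\sqrt{KL}}+PK^{3/4}L^2\right).
\]
\end{thm}

Section \ref{trivial} treats small weights.

\begin{thm}\label{small}
Suppose that $P$ is prime and $\rho$ has trivial nebentypus. Then
\[
\LL\ll\begin{cases}P^{4/5+\eps}k^{2/5}&\text{if }k\le P^{1/2},\\ P^{3/4+\eps}k^{1/2}&\text{if }k\le P^{1/8}.\end{cases}
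\]
\end{thm}

\begin{cor}\label{cor}
For all $k$, all squarefree $P$ and any nebentypus,
\begin{equation}\label{mainbound}
\LL\ll (Pk)^\eps\left(P+P^{2/5}k^{6/5}+P^{1/5}k^{27/20}\right).
\end{equation}
For each $\eta>0$ there is a $\delta>0$ such that \eqref{goal} holds when $P^{1/4+\eta}<k<P^{11/7-\eta}$. If $P$ is prime and the nebentypus is trivial, it holds when $P^{\eta}<k<P^{11/7-\eta}$.
\end{cor}

The table lists the exponent of $P$ for $k=P^\theta$. A star means prime level and trivial nebentypus.
\[
\begin{array}{l|ccccc}
\theta&1/8&1/4&1/2&1&3/2\\\hline
\text{convexity}&7/8&1&5/4&7/4&9/4\\
\text{\cite{HMQ} or \eqref{leung}}&\text{none}&113/116^*&49/40&41/24&\text{none}\\
\text{this paper}&13/16^*&9/10^*&1&8/5&89/40
\end{array}
\]
One would like \eqref{goal} with no relation between $k$ and $P$, and we do not prove that. We obtain no saving for $k\ge P^{11/7}$, for bounded $k$, or for $k\le P^{1/4}$ when the nebentypus is nontrivial.

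\section{Notations}
Implied constants may depend on $\kappa$ and $\eps$, and $\eps$ may change from line to line. We write $e(x)=e^{2\pi ix}$, $d^\times y=dy/|y|$, and $c\sim C$ for $C\le c<2C$. A starred sum runs over reduced residues, and $S(m,n;c)$ is the Kloosterman sum. We put
\[
T=\frac{k-1}{2\pi}>1,\qquad G=\mathrm{PGL}_3(\R),\qquad\Gamma=\mathrm{SL}_3(\Z),\qquad H=\mathrm{GL}_2,
\]
and identify $h\in H$ with $\diag(h,1)$. The matrix units are $E_{ij}$. Let
\[
n(x)=1+xE_{12},\qquad a(y)=\diag(y,1)\in H,\qquad u(x_1,x_2)=1+x_1E_{13}+x_2E_{23},
\]
and let $\mathrm N=\{n(x)\}$. The groups $\Gamma_0(Q)\subset \mathrm{SL}_2(\Z)$ and $\mathbf K_0(Q)\subset H(\widehat\Z)$ have lower left entry divisible by $Q$. The groups $\Gamma^0(Q)$ and $\mathbf K^0(Q)$ have upper right entry divisible by $Q$. For $z=x+iy\in\HH$ let $d\mu=y^{-2}dx\,dy$ and $\hgt(z)=\max_{\gamma\in\mathrm{SL}_2(\Z)}\operatorname{Im}\gamma z$.

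\section{Sketch of Proof of Theorem \ref{main} in the Simplest Case}
This section is heuristic and is not used later. Take $K=L=1$, and let $\phi$ be an $L^2$-normalized analytic newvector in $\mathrm{Sym}^2f$. Then $P^{-1}S(N)$ is the mean of $\phi$ against $\rho$ over a piece of an $H$-orbit in $\Gamma\backslash G$ of volume $P^2$. The function $|\phi|$ varies slowly across a transversal box of volume $k^{-4}$. The resulting tube has volume $P^2k^{-4}$, and it should cover each of its points about $1+P^2k^{-4}$ times. The mean of $|\phi|^2$ on the orbit is then at most $k^4P^{-2}+1$, whence
\[
S(N)\ll k^2+P.
\]
This is already subconvex for $P^{1/4}<k<P^{5/4}$. The parameter $K$ multiplies the volume of the box by $K^{5/2}$ and divides the period by $K^{3/4}$. The parameter $L$ supplies about $L$ orbits, each of volume at most $P^2L^4$, which all detect the same sum $S(N)$.

\section{Preliminaries}

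\subsection{Holomorphic Newforms}
Let $\lambda(n)$ be the normalized Hecke eigenvalues of $\rho$, and let $\omega=\prod\omega_p$ be its central character. We use Deligne's bound freely. For $p\mid P$ we have $\lambda(p^j)=\lambda(p)^j$, with $|\lambda(p)|=1$ if $\omega_p$ is ramified and $|\lambda(p)|=p^{-1/2}$ otherwise.

Let $\psi$ be the standard character of $\Q\backslash\A$, with $\psi_\infty(x)=e(x)$. In the automorphic representation of $\rho$, let $\varphi$ be the vector of pure weight that is new at all finite places and satisfies $\varphi(n(x)a(y))=y^{\kappa/2}\rho(-x+iy)$. Its $\overline\psi$-Whittaker function is $\prod_vW'_v$, where
\[
W'_\infty(a(y))=y^{\kappa/2}e^{-2\pi y}\quad(y>0),\qquad W'_p(a(p^j))=\lambda(p^j)p^{-j/2}.
\]
We put $\cR(z)=y^{\kappa/2}|\rho(-\bar z)|$.

\subsection{The Symmetric Square}
Let $\pi=\mathrm{Sym}^2f$ be the cuspidal representation of $\mathrm{PGL}_3(\A)$ given by \cite{GJ}. It is unramified at all primes and has infinitesimal character $(k-1,0,1-k)$. Its coefficients satisfy $A(m,n)\ll(mn)^\eps$, and $A(1,\ell)^2-A(\ell,\ell)=1$ for primes $\ell$.

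Let $\mathcal W$ be the smooth Whittaker model of $\pi_\infty$. Each $W\in\mathcal W$ gives a cusp form
\begin{equation}\label{fourier}
\phi_W(g)=\sum_{m,n\ge1}\frac{A(m,n)}{mn}\sum_{\gamma\in \mathrm N(\Z)\backslash H(\Z)}W\big(\diag(mn,m)\gamma g\big)
\end{equation}
on $\Gamma\backslash G$, which we also view adelically. Put $\|W\|^2=\int_{\mathrm N\backslash H(\R)}|W|^2$. By Rankin--Selberg theory \cite{Co}, $\|\phi_W\|_2^2$ is an absolute constant times $L(1,\pi,\mathrm{Ad})\|W\|^2$. So $\|W\|$ is $G$-invariant, and by \cite{Li}
\begin{equation}\label{norm}
\|\phi_W\|_2\ll k^\eps\|W\|.
\end{equation}
We also use a theorem of Jacquet \cite{Ja}. If $\Phi$ is a smooth function on $H(\R)$, compactly supported modulo $\mathrm N$, with $\Phi(n(x)h)=e(x)\Phi(h)$, then $\Phi$ is the restriction of a unique $W\in\mathcal W$.

\subsection{Rankin--Selberg Integrals}
The function $L(s)=L(s,\mathrm{Sym}^2f\otimes\rho)$ is entire, and $a_n\ll n^\eps$. Its functional equation gives
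\begin{equation}\label{edge}
L(1+\eps+it)\ll1,\qquad L(-\eps+it)\ll\big(P^3k^4(1+|t|)^6\big)^{1/2+\eps}.
\end{equation}
Take a cusp form in $\pi$ with $\psi$-Whittaker function $\prod W_v$, and an automorphic form on $H$ with $\overline\psi$-Whittaker function $\prod W'_v$. The integral of their product against $|\det|^w$ over $H(\Q)\backslash H(\A)$ is entire in $w$. For large $\operatorname{Re}w$ it equals
\begin{equation}\label{unfold}
\prod_v\int_{\mathrm N\backslash H(\Q_v)}W_v(h)W_v'(h)|\det h|^w\,dh,
\end{equation}
and normalized spherical vectors give the local $L$-factor at $\frac12+w$ \cite{Co}. We give $H(\Z_p)$ volume one.

\section{Setup: Proof of Lemma \ref{setup}}
With $\widetilde V(w)=\int V(y)y^wd^\times y$ we have
\[
S(N)=\frac1{2\pi i}\int_{(0)}L(\tfrac12+w)\widetilde V(w)N^w\,dw .
\]
Moving the line to $\operatorname{Re}w=\pm(\frac12+\eps)$ and using \eqref{edge} gives
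\begin{equation}\label{trivbound}
S(N)\ll\min\left(N,P^3k^4/N\right)^{1/2+\eps}.
\end{equation}
By Mellin inversion, $L(\frac12)\widetilde V(0)=\int_0^\infty S(N)\,d^\times N$. The part outside $1\le N\le P^3k^4$ is $O(1)$ by \eqref{trivbound}, and the lemma follows.

\section{Analysis of $S(N)$}\label{analysis}

\subsection{Choice of the Vector}
On the open set $h_{22}\neq0$ of $H(\R)$ use the coordinates
\[
h=n(x)\,T\begin{pmatrix}\xi_1&0\\ \xi_2/K&\upsilon\end{pmatrix},\qquad\upsilon=1+\frac{\xi_3}{\sqrt K}.
\]
The measure on $\mathrm N\backslash H(\R)$ is a constant times $K^{-3/2}\xi_1^{-2}|\upsilon|^{-1}d\xi$. Let $\delta_0$ be a small constant. Fix a nonzero smooth $\Phi_0\ge0$ supported in $[1,2]\times[-\delta_0,\delta_0]^2$. Define $W\in\mathcal W$ by $W(h)=e(x)\Phi_0(\xi)$, and put $\phi=\phi_W$.

The archimedean factor of \eqref{unfold} is $K^{-3/2}T^{2w}Z(w)$, where, up to a constant,
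\[
Z(w)=\int\Phi_0(\xi)\,W'_\infty\begin{pmatrix}\xi_1&0\\ \xi_2/K&\upsilon\end{pmatrix}(\xi_1\upsilon)^w\frac{d\xi}{\xi_1^2\upsilon}.
\]
Here $W'_\infty=\xi_1^{\kappa/2}e^{-2\pi\xi_1}+O(\delta_0)$, so $|Z(0)|\asymp1$. Fix a nonzero smooth $U\ge0$ supported in $[1,2]$ and define $V$ by $\widetilde V=Z\widetilde U$. Then $V$ is the multiplicative convolution of $U$ with a bounded measure on $[\frac12,3]$, and it is admissible.

For $t\in[0,\delta_0]^4$ put $g_t=e^{t_1X_1}e^{t_2X_2}e^{t_3X_3}e^{t_4X_4}$, where
\[
X_1=\frac KTE_{13},\qquad X_2=\frac{\sqrt K}TE_{23},\qquad X_3=\frac1TE_{31},\qquad X_4=\frac KT(E_{23}-E_{32}).
\]
The matrices $E_{13},E_{23},E_{31},E_{23}-E_{32}$ span a complement to the Lie algebra of $H$, and the four scaling factors are at most $1$. Hence for small $\delta_0$ the map $(h,t)\mapsto hg_t\in G$ is injective, and
\begin{equation}\label{jac}
dg\asymp K^{5/2}T^{-4}\,dh\,dt.
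\end{equation}

\begin{lemma}\label{sob}
There is a function $\phi^\sharp\ge0$ on $\Gamma\backslash G$ with $\|\phi^\sharp\|_2^2\ll k^\eps K^{-3/2}$ such that $|\phi(g)|\ll\int\phi^\sharp(gg_t)\,dt$ for all $g\in G$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{capelli}. On lower triangular $h$, differentiation on the left by $E_{11}$, $E_{22}$, $E_{21}$ is given by
\[
\xi_1\partial_1,\qquad \xi_2\partial_2+(\sqrt K+\xi_3)\partial_3,\qquad K\xi_1\partial_2 .
\]
Call a differential operator in $\xi$ \emph{tame} if its order is bounded, and its coefficients and their derivatives are bounded on the support of $\Phi_0$, uniformly in $k$ and $K$. The elements $D_2,D_3$ of Lemma \ref{capelli} act as $K$ and $K^{3/2}$ times tame operators. Since $K\le T$ and $K(\upsilon+\upsilon^{-1}-2)=\xi_3^2/\upsilon$, the following operators are tame:
\begin{gather*}
Y_1=X_1=2\pi i\xi_2,\qquad Y_2=X_2-2\pi i\sqrt K=2\pi i\xi_3,\qquad Y_3=X_3=\xi_1^{-1}\left(1-\xi_1\partial_1+T^{-2}D_3\right),\\
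Y_4=X_4-4\pi iK=\upsilon^{-1}\left(2\pi i\xi_3^2-KT^{-2}D_2+\xi_2Y_3\right).
\end{gather*}
So the sixteen vectors $Y_4^{e_4}Y_3^{e_3}Y_2^{e_2}Y_1^{e_1}W$ with $e_i\in\{0,1\}$ have norm $O(K^{-3/4})$. Let $\phi^\sharp$ be the sum of the absolute values of their cusp forms. Its norm is bounded by \eqref{norm}.

Each $X_i-Y_i$ is an imaginary constant. The fundamental theorem of calculus therefore gives, for any $W_1\in\mathcal W$,
\[
|\phi_{W_1}(g)|\ll\int_0^{\delta_0}\left(|\phi_{W_1}|+|\phi_{Y_iW_1}|\right)(ge^{sX_i})\,ds .
\]
Apply this for $i=1,2,3,4$ in turn.
\end{proof}

\subsection{Periods and Amplification}
We may assume that $Pk$ is large, and replace $L$ by $L(Pk)^\eps$. By the Hecke relation there are $j\in\{1,2\}$ and a set $\mathcal L$ of $\gg L/\log L$ primes $\ell\sim L$, $\ell\nmid P$, with $|A(\ell^{j-1},\ell)|\ge\frac12$. This is the amplifier of \cite{DFI2}. Fix $N>0$ and put
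\[
Q_\ell=P\ell^j,\qquad Q=PL^j,\qquad X=NL^{2j-1},\qquad X^*=Q^3T^4/X .
\]
With $u(0,1/Q_\ell)$ and $a(P\ell)$ embedded diagonally at the finite places, define
\[
\mathcal P_\ell=\int_{H(\Q)\backslash H(\A)}\phi\big(h\,u(0,1/Q_\ell)\big)\,\varphi\big(h\,a(P\ell)\big)\,U\left(\frac{T^2}{N\ell^{2j-1}|\det h|}\right)dh .
\]

\begin{lemma}\label{period}
For $\ell\in\mathcal L$ we have $|S(N)|\ll K^{3/2}Q|\mathcal P_\ell|+L^{-1/2}\sup|S|$.
\end{lemma}
\begin{proof}
Apply Mellin inversion to $U$ and use \eqref{unfold}. At $p\nmid P\ell$ we get $L_p(\frac12+w)$. At $p\mid P\ell$ the local integral is
\[
I_p=\int W_p(h)\,\psi_p(h_{22}/Q_\ell)\,W'_p(h\,a(p))\,|\det h|^w\,dh,
\]
with $W_p$ spherical. Write $h=\diag(mn,m)g$, where $m,n$ are powers of $p$ and $g\in H(\Z_p)$ has bottom row $(c,d)$. The measure is $n\,dg$. We have $W_p(h)=A(m,n)/mn$, which is zero unless $m$ and $n$ are integers. If $d$ is a unit, then $g$ is lower triangular modulo $\mathrm N(\Z_p)$ on the left. If $p\mid d$, then $g\,a(p)\in\diag(1,p)H(\Z_p)$. Hence
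\[
W'_p(h\,a(p))=\begin{cases}\omega_p(md)\lambda(pn)(pn)^{-1/2}&\text{if }p\nmid d,\\ \omega_p(mp)\lambda(n/p)(n/p)^{-1/2}&\text{if }p\mid d\text{ and }p\nmid P.\end{cases}
\]

Let $p\mid P$. The representation of $\rho$ has no spherical vector at $p$, so we may replace $\psi_p$ by $\psi_p-1$ in $I_p$. This forces $m=1$ and $p\nmid d$. Thus
\[
I_p=\frac{\sqrt p\,\lambda(p)}{p^2-1}\sumast_{d\bmod p}\omega_p(d)\big(\psi_p(d/Q_\ell)-1\big)\cdot L_p(\tfrac12+w).
\]
The sum has modulus $\sqrt p$ if $\omega_p$ is ramified, and $p$ otherwise. In both cases $I_p/L_p$ is a constant of modulus $p/(p^2-1)$. The product of these constants has modulus $\asymp1/P$.

At $p=\ell$ we get
\[
I_\ell=\frac{\sqrt\ell}{\ell+1}\sum_{\substack{m,n\mid\ell^\infty\\ \ell^{j-1}\mid m}}\frac{A(m,n)\omega_\ell(m)}{(m^2n)^{1/2+w}}\Big(\omega_\ell(\ell)\lambda(n/\ell)+r(m)\lambda(\ell n)\Big),
\]
where $r(m)=1$ if $\ell^j\mid m$ and $r(m)=-1/(\ell-1)$ otherwise. The term $(m,n)=(\ell^{j-1},\ell)$ dominates. By Deligne's bound,
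\[
\frac{I_\ell}{L_\ell(\frac12+w)}=\ell^{-j-(2j-1)w}\Big(\omega_\ell(\ell)^jA(\ell^{j-1},\ell)+\sum_{\nu\in\Z}c_\nu\ell^{-\nu w}\Big),\qquad\sum_\nu|c_\nu|\ll\ell^{-1/2}.
\]
Therefore $K^{3/2}Q|\mathcal P_\ell|\asymp\left|\omega_\ell(\ell)^jA(\ell^{j-1},\ell)S(N)+\sum_\nu c_\nu S(N\ell^{-\nu})\right|$.
\end{proof}

\subsection{Cauchy--Schwarz}
Let $\mathcal F_\ell$ be a fundamental domain for $\Gamma^0(Q_\ell)$ in the set of $h\in \mathrm{GL}_2^+(\R)$ with $\det h\asymp T^2/X$. Put $\cR_\ell(h)=\cR\big((h\cdot i)/P\ell\big)$. By strong approximation, $\mathcal P_\ell$ is an integral over $\mathcal F_\ell\times\mathbf K^0(Q_\ell)$. An element of $\mathbf K^0(Q_\ell)$ with lower right entry $-a$ sends the column $(0,1/Q_\ell)$ to $(0,-a/Q_\ell)$ modulo $\widehat\Z^2$. Left invariance under rational points now gives
\[
|\mathcal P_\ell|\ll\frac1{Q^2}\sumast_{a\bmod Q_\ell}\int_{\mathcal F_\ell}\big|\phi\big(u(0,a/Q_\ell)h\big)\big|\,\cR_\ell(h)\,dh .
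\]
Consider the map
\[
(\ell,a,h,t)\longmapsto\Gamma\,u(0,a/Q_\ell)\,h\,g_t\qquad(\ell\in\mathcal L,\ h\in\mathcal F_\ell),
\]
and let $\mathfrak m(\ell,a,h,t)$ be the cardinality of the fibre through $(\ell,a,h,t)$. By \eqref{jac}, the integral of $(\phi^\sharp)^2/\mathfrak m$ over the domain of this map is $\ll K^{-5/2}T^4\|\phi^\sharp\|_2^2$. Lemma \ref{sob} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{cs}
\Big(\sum_{\ell\in\mathcal L}|\mathcal P_\ell|\Big)^2\ll\frac{k^\eps T^4}{K^4Q^4}\sum_{\ell\in\mathcal L}\mathcal J_\ell,\qquad \mathcal J_\ell=\int_{\mathcal F_\ell}\cR_\ell(h)^2\int\sumast_{a\bmod Q_\ell}\mathfrak m(\ell,a,h,t)\,dt\,dh .
\end{equation}

\subsection{Counting}
The first lemma controls the contribution of the cusps.

\begin{lemma}\label{height}
For $g\mid Q_\ell$ we have $\int_{\Gamma^0(Q_\ell)\backslash\HH}\cR(z/P\ell)^2\hgt(z/g)\,d\mu\ll Q^{1+\eps}$.
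\end{lemma}
\begin{proof}
Majorize $\hgt$ by a multiple of the level one Eisenstein series $E(\cdot,s)$ at $s=1+\eps$, and replace $z$ by $P\ell z$. The integrand becomes $\cR(z)^2E(d\ell^\nu z,s)$ with $d\mid P$ and $|\nu|\le1$. The group becomes a subgroup of $\Gamma_0(P)$ of index $\asymp L^j$. For $\nu=\pm1$, the average of $E(d\ell^\nu z,s)$ over its cosets is $\frac{\ell^s+\ell^{1-s}}{\ell+1}E(dz,s)$. So it suffices to show
\[
\int_{\Gamma_0(P)\backslash\HH}\cR(z)^2E(dz,s)\,d\mu\ll P^{1+\eps}.
\]
The Atkin--Lehner operators permute the functions $\cR$ attached to newforms of level $P$, and they are transitive on the cusps. Hence we may take $d=1$. Unfolding gives one term for each cusp. A cusp of width $w\mid P$ contributes $\ll w^s\sum_n|\lambda'(n)|^2n^{-s}\ll P^{s}$, where $\lambda'$ belongs to a newform.
\end{proof}

\begin{lemma}\label{count}
We have $\mathcal J_\ell\ll(Pk)^\eps Q^2(1+L\mathcal E)$, where
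\[
\mathcal E=\frac{K^{5/2}Q^2}{T^4}+\frac{K\sqrt Q}{T^2}+\frac{K^{3/2}Q^2}{\min(X,X^*)}.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1}: Parametrizing a fibre. Let $(\ell',a',h',t')$ lie in the fibre through $(\ell,a,h,t)$. Then there is a $\gamma\in\Gamma$ with
\begin{equation}\label{coincide}
M:=u(0,-a'/Q_{\ell'})\,\gamma\,u(0,a/Q_\ell)=\zeta\,h'g_{t'}g_t^{-1}h^{-1}
\end{equation}
as $3\times3$ matrices. Taking determinants shows that the scalar $\zeta$ is positive and $\asymp1$. Form the primitive integral row $v=(0,0,1)\gamma$ and column $v'=\gamma^{-1}(0,a',Q_{\ell'})^{\mathsf T}$.

The pair $(v,v')$ determines the point of the fibre. Indeed $vv'=Q_{\ell'}$ determines $\ell'$. Suppose that $\gamma_1$ and $(\ell',a'',h'',t'')$ give the same pair. Then $\gamma_1\gamma^{-1}$ has bottom row $(0,0,1)$ and sends $(0,a',Q_{\ell'})^{\mathsf T}$ to $(0,a'',Q_{\ell'})^{\mathsf T}$. So its upper left block $B$ lies in $\Gamma^0(Q_{\ell'})$, and $Bh'g_{t'}=h''g_{t''}$ in $G$. This forces $t'=t''$, $B=1$, $h'=h''$ and $a'\equiv a''$.

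Write the bottom row of $M$ as $(q,s/Q_\ell)$, and the last column of $M^{-1}$ as $Q_{\ell'}^{-1}(p/Q_\ell,r)$. Explicitly,
\[
q=(v_1,v_2),\qquad s=av_2+Q_\ell v_3,\qquad p=(Q_\ell v_1',\,Q_\ell v_2'-av_3')^{\mathsf T},\qquad r=v_3'.
\]
Given $a$, these integers determine $(v,v')$. They satisfy
\begin{equation}\label{quadric}
qp+rs=Q_\ell Q_{\ell'}.
\end{equation}
Also $ar\equiv-p_2$ and $aq_2\equiv s\pmod{Q_\ell}$. Put $g=(r,q_2,Q_\ell)$. Then a given $(p,q,r,s)$ arises from at most $g$ values of $a$, and only if
\begin{equation}\label{lattices}
p\in Q_\ell\Z\times g\Z,\qquad q\in\Z\times g\Z .
\end{equation}

\textbf{Step 2}: Size conditions. Put $\theta=(t_4'-t_4)K/T$. Direct multiplication shows that the bottom row of $g_{t'}g_t^{-1}$ and the last column of its inverse are
\[
\left(O\big(\tfrac1T\big),\,-\sin\theta,\,\cos\theta+O\big(\tfrac{\delta_0\sqrt K}T\big)\right),\qquad\left(O\big(\tfrac KT\big),\,-\sin\theta+O\big(\tfrac{\sqrt K}T\big),\,\cos\theta+O\big(\tfrac{\delta_0\sqrt K}T\big)\right)^{\mathsf T}.
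\]
By \eqref{coincide}, $r$ and $s$ are positive and $\asymp Q$. Moreover the vectors $b=h^{-1}p/(Q_\ell r)$ and $c=Q_\ell\, qh/s$ satisfy
\begin{equation}\label{sizes}
|b|,|c|\ll K/T,\qquad c_1\ll1/T,\qquad b_2-c_2\ll\sqrt K/T .
\end{equation}
If $p=q=0$, primitivity leaves only one pair $(v,v')$. Hence $\sum_a\mathfrak m\le Q_\ell+\sum_{g\mid Q_\ell}g\,\mathcal N_g(h)$. Here $\mathcal N_g(h)$ counts the tuples $(\ell',p,q,r,s)$ with $(p,q)\ne0$ and $r,s\asymp Q$ that satisfy \eqref{quadric}, \eqref{lattices} and \eqref{sizes}. By the divisor bound, each $(p,q)$ extends to $O(LQ^\eps)$ solutions of \eqref{quadric} with $r,s\asymp Q$.

\textbf{Step 3}: Averaging. The function $\mathcal N_g$ is left $\Gamma^0(Q_\ell)$-invariant, and $\cR_\ell$ is right invariant under rotations and positive scalars. After enlarging the range of $\det h$ by a constant factor, we may therefore replace $\mathcal N_g(h)$ by its mean $\overline{\mathcal N}_g(h)$ over $h\mapsto yh\mathsf r$, with $y\in[1,2]$ and $\mathsf r\in\mathrm{SO}(2)$. This substitution sends $(b,c)$ to $(y^{-1}\mathsf r^{-1}b,\,yc\mathsf r)$.

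Suppose that $1+T|c|\asymp C$, where $1\le C\ll K$. The condition on $c_1$ holds for a proportion $O(1/C)$ of the rotations. If it holds and $C/\sqrt K$ is large, then $|c_2|\asymp C/T$, and the last condition in \eqref{sizes} confines $y^2$ to an interval of length $O(\sqrt K/C)$. So the tuple is counted in $\overline{\mathcal N}_g$ with weight
\begin{equation}\label{weight}
\ll\min\big(C^{-1},\sqrt KC^{-2}\big).
\end{equation}
Likewise, if $q=0$ and $1+T|b|\asymp C$, then the condition on $b_2$ gives the weight $O(\sqrt K/C)$.

\textbf{Step 4}: Lattice points. Consider a plane lattice of covolume $D$ whose shortest vector has length $\sqrt{D/Y}$. The number of its nonzero points of length at most $\varrho\sqrt D$ is zero unless $\varrho\sqrt Y\ge1$, and is then
\[
\ll\varrho^2+\varrho\sqrt Y\ll\varrho^2Y.
\]
Up to factors $\asymp1$, the vectors $b$ and $c$ lie in the lattices $Q^{-2}h^{-1}(Q_\ell\Z\times g\Z)$ and $(\Z\times g\Z)h$. With $z=h\cdot i$, their invariants are
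\[
D_1\asymp\frac{gX}{Q^3T^2},\quad Y_1=\hgt(gz/Q_\ell),\qquad D_2\asymp\frac{gX^*}{Q^3T^2},\quad Y_2=\hgt(z/g).
\]
We sum over dyadic $C$. Apart from a factor $L(Pk)^\eps$, the contributions to $g\overline{\mathcal N}_g(h)$ are as follows.
\begin{itemize}
\item For $q=0$ we get $g\cdot\sqrt KC^{-1}\cdot C^2Y_1/(T^2D_1)\ll K^{3/2}Q^3Y_1/X$.
\item For $p=0$ we get $g\cdot\sqrt KC^{-2}\cdot C^2Y_2/(T^2D_2)\ll K^{1/2}Q^3Y_2/X^*$.
\item For $p,q\ne0$, put $\varrho_1=K/(T\sqrt{D_1})$ and $\varrho_2=C/(T\sqrt{D_2})$, so that $\varrho_1\varrho_2\asymp KCQ^{3/2}/(gT^2)$. The number of pairs $(p,q)$ is $\ll(\varrho_1^2\varrho_2^2+\varrho_1\varrho_2)(Y_1+Y_2)$. By \eqref{weight} we get
\[
\ll\left(K^{5/2}Q^3T^{-4}+KQ^{3/2}T^{-2}\right)(Y_1+Y_2).
\]
\end{itemize}
Thus $g\overline{\mathcal N}_g(h)\ll(Pk)^\eps LQ\mathcal E(Y_1+Y_2)$. Lemma \ref{height} completes the proof.
\end{proof}

\section{Final Bound: Proof of Theorem \ref{main}}\label{final}
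Combining Lemma \ref{period}, \eqref{cs} and Lemma \ref{count}, we obtain
\[
|S(N)|^2\ll(Pk)^\eps\left(\frac{T^4}{KL}+K^{3/2}Q^2+T^2\sqrt Q+\frac{T^4K^{1/2}Q^2}{\min(X,X^*)}\right)+\frac{\sup|S|^2}L .
\]
Since $Q\ge L$, the third term in the bracket is at most the geometric mean of the first two. Next, $\min(X,X^*)\gg L\min(N,P^3k^4/N)$. So if $\min(N,P^3k^4/N)\ge T^4/(KL)$, the fourth term is $O(K^{3/2}Q^2)$. For all other $N$ we use \eqref{trivbound} instead. As $Q\le PL^2$, it follows that
\[
\sup|S|^2\ll(Pk)^\eps\left(\frac{k^4}{KL}+K^{3/2}P^2L^4\right)+\frac{\sup|S|^2}L .
\]
The supremum is finite by \eqref{trivbound}, and $L$ is large, so the last term can be absorbed on the left. This proves Theorem \ref{main}.

\section{Trivial Nebentypus: Proof of Theorem \ref{small}}\label{trivial}
Now $P$ is a large prime, the nebentypus is trivial, and $k\le P^{1/2}$. Fix a smooth $F_0\ge0$ on $H(\R)$ with integral one and support close to the identity. Let $F$ be the convolution of $F_0(h)$ with $F_0(h^{-1})$, and put $\Phi(h)=\int F(n(x)h)e(-x)\,dx$. Let $W\in\mathcal W$ restrict to $\Phi$, and define
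\[
\cG(h)=\frac1P\sum_{a\bmod P}\int_0^\infty\phi_W\big(u(a/P,0)\diag(t,t)h\big)\,d^\times t,\qquad \cG_m(y)=\int_0^1\cG(n(x)a(y))e(-mx)\,dx .
\]
Adelically, $\cG$ is a smooth, rapidly decreasing function on $\mathrm{PGL}_2(\Q)\backslash\mathrm{PGL}_2(\A)/\mathbf K_0(P)$. The average over $a$ multiplies the spherical Whittaker function $W_P(h)$ by the indicator function of $h_{21}\in P\Z_P$.

\subsection{Fourier Coefficients}
Write $\vartheta=x\partial_x$. The next lemma uses only that $\Phi$ is fixed and compactly supported modulo $\mathrm N$.

\begin{lemma}\label{coef}
Let $P^{-2}\le\beta\le P^\eps$ and $R=T^2/\beta$. There are functions $\cH_\pm$, depending only on $W$ and $\beta$, such that for $1\le m\le P^{5/4}$
\begin{equation}\label{moto}
\cG_m(\beta/m)=\sum_{rc=m}\frac1{rc^2}\sum_{n,z\in\Z\setminus\{0\}}A(r,|n|)S(n,Pz;c)\,\cH_{\sgn n}\left(\frac{Pnz}{c^2}\right)+O\left(\frac{P^\eps}m\right).
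\end{equation}
For any fixed $B$, each of the functions
\[
\cH_\pm,\qquad R^{-1}\vartheta\cH_\pm,\qquad R^{-1}(\vartheta^2+4\pi^2x)\cH_\pm,
\]
multiplied by $(1+|x|/R^2)^B$, has norm $O(P^\eps)$ in $L^2(\{|x|\ge P^{-2}\},dx)$. Each pair $(r,c)$ contributes
\begin{equation}\label{single}
\ll P^\eps\big(mR/P+\sqrt{R/P}\big)
\end{equation}
to $\sqrt m\,\cG_m(\beta/m)$.
\end{lemma}
\begin{proof}
\textbf{Step 1}: The identity. Let $y=\beta/m$. Let $\widehat\phi(m,\nu)$ be the coefficient of $e(mx+\nu\xi)$ in the Fourier series of $\phi_W(g)$, where $g=u(\xi,0)n(x)\diag(ty,t)$. Then
\[
\cG_m(y)=\int_0^\infty\sum_{z\in\Z}\widehat\phi(m,Pz)\,d^\times t.
\]
By \eqref{fourier}, $\widehat\phi(m,0)=\sum_{r\ge1}\sum_\pm (rm)^{-1}A(r,m)\Phi(\pm rt\,a(\beta))$. Its Mellin transform in $t$ is entire, and
\[
\sum_rA(r,m)r^{-s}=L(s,\pi)\sum_{d\mid m}\mu(d)A(1,m/d)d^{-s}.
\]
Since $L(1,\pi)\ll k^\eps$, the term $z=0$ is $O(P^\eps/m)$.

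Let $\mathsf w$ be the permutation matrix that exchanges the indices $2$ and $3$, and put $W^{\mathsf w}=\pi(\mathsf w)W$. Then $\phi_W(g)=\phi_{W^{\mathsf w}}(\mathsf wg\mathsf w)$, and $\mathsf wg\mathsf w=u(x,0)n(\xi)\diag(y,1/t)$ in $G$. Expand $\phi_{W^{\mathsf w}}$ by \eqref{fourier}, with indices $r\ge1$, $n\neq0$ and with $\gamma\in\mathrm N(\Z)\backslash\mathrm{SL}_2(\Z)$ of bottom row $(c,d)$. The $x$-integral selects $rc=m$. Now use $\gamma=n(\bar d/c)\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)n(d/c)$, and unfold the $\xi$-integral with the sum over $d$ in a class modulo $c$. This gives
\[
\widehat\phi(m,\nu)=\sum_{rc=m}\frac1{rc^2}\sum_{n\ne0}A(r,|n|)S(n,\nu;c)\,\cH\left(\frac{rn}{ct},\beta,\frac{n\nu}{c^2}\right),
\]
where
\[
\cH(\alpha,\beta,x)=\int_\R W^{\mathsf w}\begin{pmatrix}0&-\alpha\\ \beta&\alpha v\end{pmatrix}e(-xv)\,dv .
\]
So \eqref{moto} holds with $\cH_\pm(x)=\int_{\pm\alpha>0}\cH(\alpha,\beta,x)\,d^\times\alpha$. The estimates below also justify interchanging the $t$-integral with the sums over $n,z\neq0$.

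\textbf{Step 2}: The norms. By Plancherel's theorem, $W\mapsto\cH$ is a constant multiple of an isometry into $L^2(d^\times\alpha\,d^\times\beta\,dx)$. Put $D=E_{11}-E_{33}$. Differentiating the definition shows that the Lie algebra acts on $\cH$ by
\begin{gather*}
E_{11}=\beta\partial_\beta,\qquad E_{33}=\alpha\partial_\alpha,\qquad E_{12}=2\pi i\beta,\qquad E_{32}=-\alpha\partial_x,\\
E_{13}=2\pi i\frac{x\beta}\alpha,\qquad E_{31}=-\frac\alpha\beta\Big(2\pi i+\frac1{2\pi i}\partial_x(D-\vartheta-1)\Big).
\end{gather*}
Consequently
\begin{gather*}
(2\pi i)^3\alpha\beta=E_{32}^2E_{13}+E_{12}E_{32}D-E_{12}^2E_{31},\qquad -2\pi i\beta\vartheta=E_{13}E_{32},\\
\vartheta^2+4\pi^2x=E_{13}E_{31}+\vartheta(D-1).
\end{gather*}
By Lemma \ref{capelli}, any fixed monomial in $E_{11},E_{33},E_{12},E_{13},T^{-2}E_{31},T^{-2}E_{32}$ sends $W$ to a vector of norm $O(1)$. Hence any fixed monomial in
\[
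\beta\partial_\beta,\quad \frac{x\beta}\alpha,\quad\frac{\alpha\beta}{T^4},\quad\frac{x\beta^2}{T^4},\quad\frac{\beta}{T^2}\vartheta,\quad\frac\beta{T^2}(\vartheta^2+4\pi^2x)
\]
sends $\cH$ to a function of norm $O(1)$. The first operator lets us fix $\beta$, by the Sobolev inequality in one variable. The next two let us integrate over $\alpha$ by Cauchy--Schwarz, because
\[
\int\left(1+|x\beta/\alpha|+|\alpha\beta|/T^4\right)^{-2}d^\times\alpha\ll\log P\qquad(|x|,\beta\ge P^{-2}).
\]
The last three give the stated bounds.

\textbf{Step 3}: Proof of \eqref{single}. Put $\Delta=P/c^2$ and $n'=nz$, and consider the terms with $|\Delta n'|\sim\mathcal X$. Weil's bound gives $S(n,Pz;c)\ll c^{1/2+\eps}(n',c)^{1/2}$, and $\sum_{n'}(n',c)\ll c^\eps\mathcal X/\Delta$. The Sobolev inequality gives
\[
\sum_{n'}|\cH_\pm(\Delta n')|^2\ll P^\eps\left(\Delta^{-1}+R/\mathcal X\right)(1+\mathcal X/R^2)^{-B}.
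\]
By Cauchy--Schwarz and summation over dyadic $\mathcal X$, the sum over $n,z$ in \eqref{moto} is $\ll P^\eps c^{1/2}(R/\Delta+\sqrt{R/\Delta})$. This implies \eqref{single}.
\end{proof}

\subsection{First Case: The Amplified First Moment}
We expand $\cG$ spectrally. One-dimensional representations contribute nothing, by \eqref{unfold}. The other representations $\sigma$ that occur are either cuspidal of conductor $P$, or cuspidal or Eisenstein of level one. Take a $\mathbf K_0(P)$-invariant vector in $\sigma$ with $\psi$-Whittaker function $\prod W''_v$, normalized and spherical away from $P$ and $\infty$. By \eqref{unfold}, the inner product of $\cG$ with this vector is
\begin{equation}\label{spec}
L(\tfrac12,\pi\times\sigma)\,\overline{(\sigma(F)W''_\infty)(1)}\,J,\qquad J=\frac1{L_P(\frac12,\pi\times\sigma)}\int_{h_{21}\in P\Z_P}W_P(h)\overline{W_P''(h)}\,dh .
\end{equation}
Write $h=\diag(mn,m)g$ as in Lemma \ref{period}. The condition on $h_{21}$ says that $g\in\mathbf K_0(P)$ if $m=1$, and it is empty if $P\mid m$. For conductor $P$ the terms with $P\mid m$ vanish, so the normalized newvector has $J=1/(P+1)$. For level one, the terms with $m=1$ carry the factor $1/(P+1)$ and the others carry $1/m$. There $W''_P$ is a combination of the spherical vector and one translate, and the standard bounds towards the Ramanujan conjecture give $J\ll\|W_P''\|/P$.

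Summing over an orthonormal basis of the Whittaker model of $\sigma_\infty$, put
\[
\mathfrak h(\sigma)=\sum\overline{(\sigma(F)W''_\infty)(1)}\,W''_\infty(1)=\sum|(\sigma(F_0)W''_\infty)(1)|^2\ge0 .
\]
Since $F_0$ is smooth, $\mathfrak h(\sigma)$ and the operator norm $\|\sigma(F_0)\|$ decay rapidly in the spectral parameter. Since its support is small, $\mathfrak h(\rho)\gg1$. We bound the level one spectrum by convexity. For $P\nmid m$ this gives
\[
P\sqrt m\,\cG_m(1/m)=\mathcal M(m)+O(k^{1+\eps}\sqrt m),\qquad\mathcal M(m)=\sum_{\operatorname{cond}\sigma=P}\varpi_\sigma\mathfrak h(\sigma)\lambda_\sigma(m)L(\tfrac12,\pi\times\sigma),
\]
with positive weights $\varpi_\sigma\asymp L(1,\sigma,\mathrm{Ad})^{-1}$. Lemma \ref{coef} with $\beta=1$ now yields
\begin{equation}\label{moment}
\mathcal M(m)\ll P^\eps\left(P/\sqrt m+mk^2+k\sqrt P\right)\qquad(m\le P^{5/4},\ P\nmid m).
\end{equation}

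Lapid \cite{La} proved that $L(\frac12,\pi\times\sigma)\ge0$ for cuspidal $\pi$ of orthogonal type and $\sigma$ of symplectic type, which is our situation. Let $L=(P/k^2)^{1/5}$. As $\lambda(\ell)^2-\lambda(\ell^2)=1$, there is a $j\in\{1,2\}$ such that $|\lambda(\ell^j)|\ge\frac12$ for at least half of the primes $\ell\in[L,2L]$. Insert $\big(\sum_\ell\sgn(\lambda(\ell^j))\lambda_\sigma(\ell^j)\big)^2$ into $\mathcal M(1)$. We bound the result below by the term of $\rho$, and above by the Hecke relations and \eqref{moment}. This gives
\[
\LL\ll P^\eps\left(P/L+L^4k^2+k\sqrt P\right)\ll P^{4/5+\eps}k^{2/5},
\]
the first bound of Theorem \ref{small}.

We record one more consequence. We have $\sum|(\sigma(F)W_\infty'')(1)|^2\le\|\sigma(F_0)\|^2\mathfrak h(\sigma)$. Apply Parseval's formula with \eqref{spec}, and bound one of the two $L$-values by convexity. This gives
\begin{equation}\label{Gnorm}
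\|\cG\|^2:=\int_{\Gamma_0(P)\backslash\mathrm{SL}_2(\R)}|\cG|^2\ll P^{-1+\eps}\left(P^{3/4}k\,\mathcal M(1)+k^2\right)\ll P^{3/4+\eps}k .
\end{equation}

\subsection{Second Case: Very Small $k$}
Let $k\le P^{1/8}$. Replace $\Phi$, and hence $\cG$, by its component of weight $\kappa$ under $\mathrm{SO}(2)$. Lemma \ref{coef} and \eqref{Gnorm} remain valid. The function $\Psi(z)=\cG(n(x)a(y))y^{\kappa/2}\overline{\rho(z)}$ is $\Gamma_0(P)$-invariant, and \eqref{spec} gives
\[
\LL\ll\Big|\int_{\Gamma_0(P)\backslash\HH}\Psi\,d\mu\Big| .
\]

We use a substitute for the delta symbol of \cite{DFI1}. Let $\Xi(r)=(1-2\pi r)e^{-\pi r}$. The function $\Xi(|v|^2)$ on $\R^2$ is the negative of its own Fourier transform. So by Poisson summation
\[
\sum_{(c,d)\ne(0,0)}\Xi\left(\frac{|cPz+d|^2}{Py}\right)=-1 .
\]
Insert this identity, extract the greatest common divisor of $(c,d)$, and unfold at the two cusps:
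\[
\int_{\Gamma_0(P)\backslash\HH}\Psi\,d\mu=-2\sum_{d\ge1}\int_0^\infty\!\!\int_0^1\left\{\Psi(z)\,\Xi\Big(\frac{d^2}{Py}\Big)+\Psi\Big(\frac{-1}{Pz}\Big)\,\Xi\Big(\frac{d^2}y\Big)\right\}d\mu .
\]
The region $0\le x\le1$, $y\sim Y$ covers each point of $\Gamma_0(P)\backslash\HH$ at most $O(1+1/Y)$ times. Also $y^{\kappa/2}|\rho(z)|$ is invariant under $z\mapsto-1/Pz$ and is $O(y^{-1}e^{-y})$. By Cauchy--Schwarz the second term contributes $O(\|\cG\|)$, which is acceptable by \eqref{Gnorm}. With $\beta=my$, the first term contributes a constant times
\begin{equation}\label{first}
\sum_{d\ge1}\int_0^\infty\beta^{\kappa/2-1}e^{-2\pi\beta}\sum_{m\ge1}\lambda(m)\sqrt m\;\Xi\Big(\frac{d^2m}{P\beta}\Big)\cG_m(\beta/m)\,d^\times\beta .
\end{equation}
Here $\kappa\ge2$. By the same covering bound, we may restrict to $\beta\le P^\eps$ and $d^2m\le P^{1+\eps}\beta$ with a negligible error.

Insert \eqref{moto}. Its error term contributes $O(P^{1/2+\eps})$. The terms with $P\mid c$ contribute $O(P^\eps k^2)$ by \eqref{single}. For $P\nmid c$ we use Selberg's identity
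\[
S(n,Pz;c)=\sum_{g\mid(n,z,c)}g\,S(nz/g^2,P;c/g).
\]
Put $q=rg$, and rename $c/g$ and $nz/g^2$ as $c$ and $n$. Enlarge $R$ to $P^\eps T^2/\beta\ge1$. Split $c$ into dyadic ranges. Split $\cH_\pm$ smoothly into pieces $\mathcal X^{-1/2}\Theta(x)$, supported where $x$ has one sign and $|x|\asymp\mathcal X$. The pieces with $\mathcal X>R^2$ are negligible, as in Step 3 above. We are left to bound $\sum_{d,q}q^{-1/2}|\mathcal S|$ for each $\beta$, where
\[
\mathcal S=\frac1{C^{3/2}\mathcal X^{1/2}}\sum_{|n|\asymp Z}\alpha_n\sum_{c\sim C}b_c\,S(n,P;c)\,\Theta\Big(\frac{Pn}{c^2}\Big),\qquad C\le\frac{P^{1+\eps}\beta}{qd^2},\qquad Z=\frac{\mathcal XC^2}P .
\]
Here $\alpha_n\ll P^\eps$. The coefficient $b_c$ is $\lambda(qc)$ times a bounded weight of bounded variation, with the $O(P^\eps)$ multiples of $P$ removed.

Khayutin, Nelson and Steiner \cite{KNS} proved $y^{\kappa/2}|\rho(z)|\ll P^{1/4+\eps}$ for Hecke-normalized newforms of fixed weight, squarefree level $P$ and trivial nebentypus. In the usual way this gives $\sum_{m\le M}\lambda(m)e(m\alpha)\ll P^{1/4+\eps}M^{1/2+\eps}$, uniformly in $\alpha$. Detect $q\mid m$ by additive characters. Then partial summation, or the trivial bound for large $t$, gives
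\begin{equation}\label{wilton}
\sup_\alpha\Big|\sum_cb_cc^{it}e(c\alpha)\Big|\ll P^{3/4+\eps}\beta^{1/2}\min(1+|t|,P).
\end{equation}

We now omit factors $P^\eps$ and take norms in $L^2(d^\times x)$. Lemma \ref{coef} gives $\|\Theta\|\ll1$ and $\|(\vartheta^2+4\pi^2x)\Theta\|\ll R$. Hence
\[
\|\vartheta\Theta\|^2=4\pi^2\langle x\Theta,\Theta\rangle+O(R).
\]
Note that if $\|\Theta_1\|\ll1$ and $\|\vartheta\Theta_1\|\ll B$ with $B\ge1$, then Cauchy--Schwarz bounds the Mellin transform:
\begin{equation}\label{mellin}
\int|\widetilde\Theta_1(it)|\,dt\ll B^{1/2},\qquad\int|\widetilde\Theta_1(it)|\min(1+|t|,P)^{1/2}\,dt\ll B .
\end{equation}

Suppose first that $x<0$ on the support of $\Theta$, or that $\mathcal X\le R$. Then \eqref{mellin} applies to $\Theta$ with $B=\sqrt R$. We separate $n$ from $c$ by Mellin inversion, apply Cauchy--Schwarz in $n$, and use Lemma \ref{kloos}(1).

Suppose next that $x>0$ and $R<\mathcal X\le R^2$. Write $\Theta=\Theta_++\Theta_-$, where $\Theta_\pm=\frac12\big(\Theta\pm\vartheta\Theta/(2\pi i\sqrt x)\big)$. Then $\|\Theta_\pm\|\ll1$, and
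\[
(\vartheta\mp2\pi i\sqrt x)\Theta_\pm=\pm\frac{(\vartheta^2+4\pi^2x-\frac12\vartheta)\Theta}{4\pi i\sqrt x}.
\]
So \eqref{mellin} applies to $e(\mp2\sqrt x)\Theta_\pm$ with $B=R/\sqrt{\mathcal X}\le\sqrt R$. We argue as before, using Lemma \ref{kloos}(2) with $\tau=\sqrt{\mathcal X}$, together with \eqref{wilton}. Note that $B^2\tau\le R^{3/2}$.

In both cases we obtain
\[
|\mathcal S|^2\ll\frac CP\left(R^{1/2}\Big(\frac{R^2C^2}P+C\sqrt P\Big)+R^{3/2}P^{5/4}\beta^{1/2}\right)\ll\frac{Pk^5+P^{3/2}k+P^{5/4}k^3}{qd^2}\ll\frac{P^{3/2}k}{qd^2}.
\]
The sums over $d$ and $q$ and the integral over $\beta$ cost only logarithms. So \eqref{first} is $O(P^{3/4+\eps}k^{1/2})$, and Theorem \ref{small} is proved.

\section{Proof of Corollary \ref{cor}}
Use Lemma \ref{setup} and Theorem \ref{main} with the following parameters, chosen up to constants:
\[
(K,L)=\begin{cases}(1,\,1)&\text{if }k\le P^{1/2},\\ \big(k^{8/5}P^{-4/5},\,1\big)&\text{if }P^{1/2}<k\le P^{4/3},\\ \big(k,\,k^{3/10}P^{-2/5}\big)&\text{if }k>P^{4/3}.\end{cases}
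\]
These give the three terms of \eqref{mainbound} in turn. For $k=P^\theta$, the three terms are smaller than $P^{3/4}k$ when $\theta>\frac14$, $\theta<\frac74$ and $\theta<\frac{11}7$ respectively. The two bounds of Theorem \ref{small} are subconvex for $\frac1{12}<\theta\le\frac12$ and for $0<\theta\le\frac18$. This proves the corollary.

\appendix
\section{The Lie Algebra in the Kirillov Model}

\begin{lemma}\label{capelli}
Give $E_{11},E_{22}$ degree $1$ and $E_{21}$ degree $2$. There are polynomials $D_2,D_3$ in these elements, independent of $k$ and of degrees at most $2$ and $3$, with the following property. Put
\[
\mathcal D_1=T^2(1-E_{11})+D_3,\qquad\mathcal D_2=-2\pi iT^2+D_2.
\]
Then for $W\in\mathcal W$, $h\in H(\R)$ and $j=1,2$,
\[
(E_{j3}W)(h)=2\pi ih_{2j}W(h),\qquad(E_{3j}W)(h)=\sum_{l=1}^2(h^{-1})_{jl}\,\big(\mathcal D_l\,\pi(h)W\big)(1).
\]
\end{lemma}
\begin{proof}
We have $(YW)(h)=\big((hYh^{-1})\pi(h)W\big)(1)$, so it suffices to take $h=1$. The first formula is then the Whittaker property.

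Put $\iota=2\pi i$, $H_1=E_{11}-1$, $H_2=E_{22}$ and $H_3=E_{33}+1$. On $\mathcal W$ we have $H_3=1-E_{11}-E_{22}$. Let $e_{ij}=E_{ij}$ for $i\neq j$, and $e_{ii}=x+H_i$. The Capelli determinant $\sum_{s\in S_3}\sgn(s)e_{1s(1)}e_{2s(2)}e_{3s(3)}$ is central, and acts by $\prod_i(x+\mu_i)$ on a representation of infinitesimal character $(\mu_i)$ \cite[Chapter 7]{Mo}. Here it acts by $x^3-(k-1)^2x=x^3+\iota^2T^2x$.

Write $Y\equiv Y'$ if $(YW)(1)=(Y'W)(1)$ for all $W$. This relation is preserved by right multiplication, and $E_{12}\equiv E_{23}\equiv\iota$, $E_{13}\equiv0$. Since $H_1$ commutes with $E_{23}$ and $E_{32}$, we find
\[
x^3+\iota^2T^2x\equiv\prod_i(x+H_i)-\iota E_{32}(x+H_1)-\iota E_{21}(x+H_3)+\iota^2E_{31}.
\]
The coefficient of $x$ gives $E_{32}\equiv\mathcal D_2$, with
\[
D_2=\iota^{-1}(H_1H_2+H_1H_3+H_2H_3)-E_{21}.
\]
The constant term then gives $E_{31}\equiv\mathcal D_1$, with $D_3=\iota^{-1}(D_2H_1+E_{21}H_3)-\iota^{-2}H_1H_2H_3$.
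\end{proof}

\section{A Mean Value Estimate for Kloosterman Sums}
The combination of Poisson summation, reciprocity and the large sieve below is in the spirit of \cite{DLY}.

\begin{lemma}\label{kloos}
Let $P$ be prime, $1\le C\le P^{1+\eps}$, $1\ll Z\le P^{O(1)}$ and $\tau=\sqrt{PZ}/C$. Let $|b_c|\le1$ for $c\sim C$, and put $\Omega=\sup_\alpha|\sum_cb_ce(c\alpha)|$.
\begin{enumerate}
\item We have
\[
\sum_{|n|\le Z}\Big|\sum_{c\sim C}b_cS(n,P;c)\Big|^2\ll P^\eps C^2\big(Z+C\sqrt P\big).
\]
\item If $\tau\ge1$, then
\[
\sum_{n\asymp Z}\Big|\sum_{c\sim C}b_cS(n,P;c)\,e\Big(\pm\frac{2\sqrt{Pn}}c\Big)\Big|^2\ll P^\eps C^2\big(Z+C\sqrt P+\tau\Omega\sqrt P\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we may enlarge $Z$ so that $\tau\ge1$. Put $\varsigma=0$ in (1) and $\varsigma=\pm1$ in (2).

\textbf{Step 1}: Poisson summation. Insert a smooth majorant $w(n/Z)$, compactly supported in $(0,\infty)$ in case (2). Open the square and the Kloosterman sums, and apply Poisson summation in $n$. We get
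\[
\sum_{c_1,c_2}b_{c_1}\overline{b_{c_2}}\sumast_{x_1\bmod c_1}\sum_{\substack{x_2\in\Z\\(x_2,c_2)=1}}e\Big(\frac{P\bar x_1}{c_1}-\frac{P\bar x_2}{c_2}\Big)I_h,\qquad I_h=\int w\Big(\frac nZ\Big)e\Big(\frac{hn+2\varsigma\sqrt{Pn}\,(c_2-c_1)}{c_1c_2}\Big)dn,
\]
where $h=x_1c_2-x_2c_1$. If $h=0$ then $c_1=c_2$, and these terms give $O(ZC^2)$.

Let $h\ne0$. Complete the columns $(x_i,c_i)^{\mathsf T}$ to matrices $\gamma_i\in\mathrm{SL}_2(\Z)$. Then $\gamma_1^{-1}\gamma_2=\left(\begin{smallmatrix}a&*\\h&\bar a\end{smallmatrix}\right)$, with $c_2=ac_1+h\bar x_1$ and $c_1=\bar ac_2-h\bar x_2$. Hence
\[
\frac{\bar x_1}{c_1}-\frac{\bar x_2}{c_2}=\frac1h\Big(\frac{c_1}{c_2}+\frac{c_2}{c_1}\Big)-\frac{a+\bar a}h .
\]
For given $c_1,c_2,h$, the pairs $(x_1,x_2)$ correspond to the reduced classes $a\bmod h$ with $c_2\equiv ac_1\pmod h$ and $(c_1,(c_2-ac_1)/h)=1$. We remove the last condition by M\"obius inversion. This writes $c_i=dc_i'$ with $c_2'\equiv ac_1'\pmod h$.

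The sum over $a$ now acts on functions of $c'\bmod h$ as a linear combination of dilations. Its operator norm is at most
\[
\mathfrak k(h)=\max_{\chi\bmod h}\Big|\sumast_{a\bmod h}\chi(a)\,e\Big(\frac{P(a+\bar a)}h\Big)\Big| .
\]
This sum factors over the prime powers $p^j\,\|\,h$. Let $p\ne P$. For $j=1$ the factor is at most $2\sqrt p$, by Weil's bound. For $j\ge2$, averaging over $a\mapsto a(1+p^{\lceil j/2\rceil}t)$ restricts $a$ to the roots of a monic quadratic modulo $p^{\lfloor j/2\rfloor}$. There are $O(p^{\lfloor j/4\rfloor})$ such roots. So if $P\nmid h$ and $g$ is the cube-full part of $h$, then
\begin{equation}\label{kh}
\mathfrak k(h)\ll|h|^{1/2+\eps}g^{1/2}\varrho(g),\qquad\varrho(g)=\prod_{p^j\|g}p^{\lfloor j/4\rfloor-\lfloor j/2\rfloor},\qquad\sum_{g\le P^2\text{ cube-full}}\varrho(g)\ll P^\eps .
\end{equation}
Treating multiples of $P$ trivially, we get $\sum_{h\le Y}\mathfrak k(h)h^{-1/2}\ll P^\eps Y$ for $Y\le P^{1+\eps}$.

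\textbf{Step 2}: The range $0<|h|\le P^\eps C^2/Z$. Here $|h|\le P^{1+\eps}$. We fix $n$ in $I_h$ and separate $c_1,c_2$ in the integrand at a cost of $P^\eps$. The remaining factor is $e\big(\frac Ph(\frac{c_1}{c_2}+\frac{c_2}{c_1})\big)$. We cut it off smoothly in $c_1/c_2$ and put $Y=1+P/|h|$. Its Mellin transform is $O(Y^{-1/2})$ by the second derivative test, and decays rapidly for $|t|\gg Y$. For bounded coefficients $b'$, the mean value theorem for Dirichlet polynomials gives
\[
\int_{|t|\ll Y}\sum_{x\bmod h}\Big|\sum_{\substack{c'\sim C/d\\c'\equiv x\bmod h}}b'_{c'}\,c'^{\,it}\Big|^2dt\ll\Big(Y+\frac C{|h|}\Big)\frac Cd\ll P^\eps\frac{YC}d .
\]
So this range contributes $\ll P^\eps ZC\sum_h\mathfrak k(h)\sqrt{P/|h|}\ll P^\eps C^3\sqrt P$. For $\varsigma=0$ the remaining $h$ are negligible, which proves (1).

\textbf{Step 3}: The range $|h|>P^\eps C^2/Z$ in case (2). Put $\Lambda=hZ/(c_1c_2)$ and $v_0=\varsigma\sqrt P(c_1-c_2)/(h\sqrt Z)$. Let $w_1(v)=2vw(v^2)$ for $v>0$, and $w_1(v)=0$ otherwise. Completing the square gives
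\[
e\Big(\frac{P(c_1-c_2)^2}{hc_1c_2}\Big)I_h=Z\int w_1(v)e\big(\Lambda(v-v_0)^2\big)dv=\frac{Z\,e(\frac18\sgn h)}{\sqrt{2|\Lambda|}}\int\widehat{w}_1(\xi)\,e\Big(\xi v_0-\frac{\xi^2}{4\Lambda}\Big)d\xi .
\]
As $|\Lambda|\gg P^\eps$, the first integral is negligible unless $|h|\ll P/\tau$. In that case $\tau\gg P^\eps$, so $P\nmid h$.

Let $|h|\sim Y\ll P/\tau$, and replace $\xi$ by $\xi h/Y$ in the second integral. Then $e(\xi v_0)$ becomes an additive character in $c_1-c_2$ that does not depend on $h$. The other factors are smooth in $c_1/C$ and $c_2/C$, uniformly in $h$, and we expand them in Fourier series. With $B_d(\alpha)=\sum_{c'}b_{dc'}e(c'\alpha)$, these $h$ contribute
\begin{equation}\label{largeh}
\ll\frac{C\sqrt Z}Y\sum_{d\le2C}\sup_\alpha\sum_{h\sim Y}\frac{\mathfrak k(h)}{\sqrt h}\sum_{x\bmod h}\Big|B_d\Big(\alpha+\frac xh\Big)\Big|^2 .
\end{equation}
Note that $|B_d|\le\Omega$. Fix the cube-full part $g$ of $h$, and write $x/h=x'/(gs)$ with $(x',s)=1$. For $s\sim D\ll Y/g$, these fractions are $\gg1/(gD^2)$ apart, and each occurs $O(Y/gD)$ times. By the large sieve and the bound $\Omega$, their contribution to $\sum_h\sum_x|B_d|^2$ is
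\[
\ll\frac Y{gD}\min\left(\Big(gD^2+\frac Cd\Big)\frac Cd,\ gD^2\Omega^2\right)\ll\frac{YC(Y+\Omega)}{d\sqrt g}.
\]
By \eqref{kh}, the expression \eqref{largeh} is $\ll P^\eps C^2\sqrt Z(P/\tau+\Omega)$. Since $\sqrt Z=\tau C/\sqrt P$ and $C\le P^{1+\eps}$, this proves (2).
\end{proof}

\end{document}
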